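# Rigid kernels of branch groups: virtual nilpotence and realisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the congruence kernel of a self-similar regular branch group, or of a self-replicating branch group, is virtually nilpotent. We show that a profinite group embeds in the rigid kernel of a self-similar regular branch group if and only if it is virtually nilpotent and embeds in a countable Cartesian power of a finite group. Every finite group is such a rigid kernel, and so is every countably based abelian profinite group of finite exponent. Without self-similarity, one finitely generated just infinite branch group has a rigid kernel containing every countably based profinite group.

## 1. Introduction

A branch group $G$ has three natural completions: the profinite completion $\widehat G$, the completion $\widetilde G$ with respect to the rigid level stabilisers, and the completion $\overline G$ with respect to the level stabilisers. The congruence subgroup problem asks for

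- the *congruence kernel* $\ker(\widehat G\to\overline G)$,
- the *branch kernel* $\ker(\widehat G\to\widetilde G)$,
- the *rigid kernel* $\ker(\widetilde G\to\overline G)$, which is the quotient of the first by the second.

In this paper, regular branch groups are self-similar and level-transitive by definition. Embeddings and isomorphisms of profinite groups are continuous.

### Previous results

Bartholdi, Siegenthaler and Zalesskii [BSZ] proved that the branch kernel is abelian and that the rigid kernel of a regular branch group has finite exponent. The congruence kernel of a regular branch group is therefore abelian-by-(finite exponent). They also found the first non-trivial rigid kernel: that of the Hanoi Towers group is the Klein four-group. Skipper [Ski] gave infinitely many further groups with non-trivial rigid kernel.

Garrido and Šunić [GŠ] described the rigid kernel of a regular branch group as a closed group of labellings of the tree by a finite group. Their main theorem gives the first self-similar branch groups with infinite rigid kernel, and this kernel is $(\mathbb Z/2)^{\mathbb N}$. Saha and Krishna [SK] then found self-replicating branch groups, not regular branch, whose rigid kernels are not torsion.

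All these rigid kernels are abelian. To our knowledge, no non-abelian example has appeared before.

### New results

**Theorem A.** *Let $G$ be a regular branch group or a self-replicating branch group, not necessarily finitely generated. Then the congruence kernel of $G$ is virtually nilpotent. Hence so is the rigid kernel.*

Call $G$ a *model group* if it is a finitely generated, contracting, self-replicating, just infinite, regular branch group with trivial branch kernel. The rigid and congruence kernels of a model group coincide.

**Theorem B.** *For a profinite group $\Lambda$, the following are equivalent.*

1. *$\Lambda$ embeds in the rigid kernel of a regular branch group.*
2. *$\Lambda$ embeds in the rigid kernel of a model group.*
3. *$\Lambda$ is virtually nilpotent and embeds in $F^{\mathbb N}$ for some finite group $F$.*

In particular, for a finite group $Q$, the power $Q^{\mathbb N}$ embeds in such a kernel exactly when $Q$ is nilpotent. So the nilpotency class in Theorem A cannot be bounded independently of $G$.

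We do not classify all rigid kernels up to isomorphism, but we do so for finite groups, abelian groups and Cartesian powers.

**Theorem C.**

1. *Every finite group is the rigid kernel of a model group. So is $M^{\mathbb N}\rtimes\Phi$, for every finite group $\Phi$ and every finite $\Phi$-module $M$, with $\Phi$ acting diagonally.*
2. *An abelian profinite group is the rigid kernel of a regular branch group if and only if it is countably based and has finite exponent.*
3. *For a finite group $Q$, the power $Q^{\mathbb N}$ is the rigid kernel of a regular branch group if and only if $Q$ is abelian.*

Every rigid kernel is countably based. Without self-similarity, this is the only restriction on its closed subgroups.

**Theorem D.** *There is a finitely generated just infinite branch group with trivial branch kernel whose rigid kernel contains every countably based profinite group. For every finite perfect group $S$, there is also such a branch group with rigid kernel $S^{\mathbb N}$.*

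Section 3 proves the restrictions. Section 4 gives one construction, from which Section 5 derives all the examples. Section 6 answers a question raised in [GŠ].

## 2. Preliminaries

Let $X_0,X_1,\dots$ be finite sets with at least two elements each. Let $T_n$ be the rooted tree of words $x_nx_{n+1}\cdots x_{m-1}$ with $x_i\in X_i$ and $m\ge n$. If every $X_i$ equals $X$, this tree is $X^*$.

Groups act on the left. Sections are defined by $g(uw)=g(u)\,g|_u(w)$, so that
$$(gh)|_u=g|_{h(u)}\,h|_u .$$
We write $g=\sigma\,(g|_x)_x$, where the *root permutation* $\sigma$ is the action of $g$ on the first level. The automorphism $v*h$ acts as $h$ below $v$ and trivially elsewhere. We have
$$g\,(v*h)\,g^{-1}=g(v)*\bigl(g|_v\,h\,(g|_v)^{-1}\bigr).\tag{2.1}$$
For a level $V$ and a group $H$, put $V*H=\prod_{v\in V}v*H$.

For $G\le\operatorname{Aut}T_0$, let $\operatorname{St}_G(n)$ be the pointwise stabiliser of level $n$. Let $\operatorname{Rist}_G(n)$ be the subgroup generated by the elements of $G$ of the form $v*h$ with $|v|=n$. The group $G$ is *branch* if it is level-transitive and every $\operatorname{Rist}_G(n)$ has finite index. Its rigid kernel is then
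$$\varprojlim_n\ \operatorname{St}_G(n)/\operatorname{Rist}_G(n).$$

A group $G\le\operatorname{Aut}X^*$ is *self-similar* if it contains all sections of its elements. A self-similar group is

- *self-replicating* if, for every $v$, the map $g\mapsto g|_v$ sends the stabiliser of $v$ onto $G$;
- *regular branch* if it is level-transitive and has a normal subgroup $K$ of finite index with $X*K\le K$;
- *contracting* if some finite set contains all sufficiently deep sections of each element.

We write $H'$ for the commutator subgroup of $H$. We use one standard fact about branch groups.

**Lemma 2.1** ([Gri, proof of Theorem 4], [BSZ, §2.2]). *A non-trivial normal subgroup of a branch group $G$ is non-abelian and contains $\operatorname{Rist}_G(n)'$ for some $n$.*

## 3. Restrictions on the kernels

Throughout this section, $G\le\operatorname{Aut}X^*$ is as in Theorem A. Put
$$K_v=\{g\in\operatorname{Aut}X^*: v*g\in G\}.$$
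By self-similarity, $K_v\le G$. Moreover, $K_v$ has finite index in $G$. In the regular branch case it contains $K$. In the self-replicating case it is the image, under $g\mapsto g|_v$, of the finite-index subgroup $\operatorname{Rist}_G(|v|)$ of the stabiliser of $v$.

It follows that $\operatorname{Rist}_G(n)=\prod_{|v|=n}v*K_v$ has finite index in $X^n*G$. Hence so does $\operatorname{St}_G(n)$.

### 3.1. A branching subgroup with virtually abelian quotient

**Lemma 3.1.** *There is a normal subgroup $J$ of $G$ such that $G/J$ is virtually abelian, $X*J\le J$, and every non-trivial normal subgroup of $G$ contains $X^n*J$ for some $n$.*

*Proof.* We have $K_{uv}=\{g:v*g\in K_u\}$. Taking sections at $u$ shows that $K_{uv}\le K_v$. By (2.1) and level-transitivity, the subgroups $K_v$ with $|v|=n$ are conjugate in $G$. Let $i_n$ be their common index and $L_n$ their common normal core. Then $L_{n+1}\le L_n$.

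For all words $u,v,w$, the homomorphism $g\mapsto w*g$ induces an injection of coset spaces
$$K_{vw}/K_{uvw}\longrightarrow K_v/K_{uv}.\tag{3.1}$$
Taking $|u|=|w|=1$ shows that the positive integers $i_{n+1}/i_n$ do not increase. So they equal some constant $j$ for $n\ge n_0$.

Let $|v|=n_0$. Both sides of (3.1) then have $j^{|u|}$ elements, so $w*K_{vw}$ acts transitively on $K_v/K_{uv}$. As $w$ ranges over $X^2$, we obtain at least three pairwise commuting transitive permutation groups. Any two of them lie in the centraliser of a third, which is semiregular. Being transitive, both equal that centraliser. So these permutation groups coincide and are abelian.

Therefore $w*K_{vw}'\le K_{uv}$, that is, $K_{vw}'\le K_{uvw}$, whenever $|v|=n_0$ and $|w|=2$. Hence $L_{n_0+2}'\le K_z$ for all words $z$ of length at least $n_0+2$. Since $K_{uz}\le K_z$, this holds for all $z$. Thus
$$J_0=\langle\, z*L_{n_0+2}' : z\in X^*\rangle$$
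is a subgroup of $G$. It is normal by (2.1), and $X*J_0\le J_0$.

As $G$ is infinite, $L_{n_0+2}\neq1$. Lemma 2.1 now gives, in turn, $J_0\ne1$, $J_0'\ne1$, and $J_0'\ge\operatorname{Rist}_G(r)'$ for some $r\ge n_0+2$. Put
$$J=\langle\, z*L_r' : z\in X^*\rangle\le J_0 .$$
Again $J$ is normal and $X*J\le J$. Since $L_r'\le J$, the quotient $G/J$ is virtually abelian.

For $|z|=r$ we have $z*L_r'\le \operatorname{Rist}_G(r)'\le J_0'$. Since $X*J_0'\le J_0'$, we get $z*L_r'\le J_0'$ for all $|z|\ge r$. Thus $X^r*J\le J_0'$, and
$$X^{n+r}*J\le X^n*J_0'\le\operatorname{Rist}_G(n)'\quad\text{for all }n.$$
Lemma 2.1 completes the proof. ∎

### 3.2. Sections of the congruence kernel

The group $\widehat G$ acts on $X^*$, and the kernel of this action is the congruence kernel $C$. The homomorphism $G\to G^{X^n}\rtimes\operatorname{Sym}(X^n)$ given by sections extends to the profinite completions. So each section map extends to a continuous map $\widehat G\to\widehat G$, and the usual identities for sections persist by continuity. In particular, $c\mapsto c|_v$ is an endomorphism of $C$.

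Write $\operatorname{cl}$ for closure in $\widehat G$. For any normal subgroup $J$ of $G$ with $X*J\le J$, define
$$\Omega=\widehat G/\operatorname{cl}(J),\qquad \pi_v\colon C\to\Omega,\quad c\mapsto c|_v\operatorname{cl}(J),\qquad M_n=\bigcap_{|v|=n}\ker\pi_v .$$
For $g\in\widehat G$ and $c\in C$,
$$\pi_{g(v)}(gcg^{-1})=\omega\,\pi_v(c)\,\omega^{-1},\qquad\text{where }\omega=g|_v\operatorname{cl}(J).\tag{3.2}$$

The group $\operatorname{St}_G(n)$ has finite index in both $G$ and $X^n*G$. So its closure in $\widehat G$ is its profinite completion, and the sections at level $n$ embed this closure in $\widehat G^{X^n}$. The embedding sends $\operatorname{cl}(X^n*J)$ onto $\operatorname{cl}(J)^{X^n}$. Since $C\le\operatorname{cl}(\operatorname{St}_G(n))$, we obtain
$$M_n=C\cap\operatorname{cl}(X^n*J).\tag{3.3}$$
In particular, $M_{n+1}\le M_n$.

### 3.3. Proof of Theorem A

Take $J$ from Lemma 3.1. Then $\bigcap_nM_n=1$ by (3.3), and $\Omega$ has an open abelian normal subgroup $A$, of index $m$ say.

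Put $A_v=\pi_v^{-1}(A)$. This is an open normal subgroup of $C$ of index at most $m$, and $A_v'\le\ker\pi_v$. By (3.2), $gA_vg^{-1}=A_{g(v)}$ for $g\in\widehat G$.

**Step 1: choice of an open subgroup $D$.** The subgroup $U_k=\bigcap_{|w|\le k}A_w$ is open in $C$ and normal in $\widehat G$, and $U_k'\le M_k$. By level-transitivity, the index
$$a(k,n)=|C:U_kA_v|\in\{1,\dots,m\}$$
is the same for all $v\in X^n$. It is non-decreasing in $k$. Choose $k_0$ for which $a=\limsup_n a(k_0,n)$ is as large as possible, and put $D=U_{k_0}$. We show that $D$ is nilpotent.

**Step 2: $\pi_w(D)$ is nilpotent when $|w|\ge k_0$.** Let $k=|w|$. There are infinitely many $n$ with $a(k_0,n)=a$. For all large $n$ we have $a(k_0,n)\le a(k,n)\le a$. So we may fix $n\ge k$ with $a(k,n)=a(k_0,n)$. Then
$$D\le U_kA_v\qquad\text{for every }v\in X^n .$$

Put $s=3|X|^n$, and let $v_1,\dots,v_s$ list each vertex of level $n$ three times. Commutators of normal subgroups distribute over products. So the $s$-th term of the lower central series of $D$ satisfies
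$$\gamma_s(D)\le[U_kA_{v_1},\dots,U_kA_{v_s}]=\prod\,[R_1,\dots,R_s],$$
where commutators are left-normed and the product is over all choices $R_i\in\{U_k,A_{v_i}\}$.

If a normal subgroup occurs twice among the $R_i$, then $[R_1,\dots,R_s]$ lies in its commutator subgroup. There are two cases.

- If $U_k$ is chosen at least twice, the factor lies in $U_k'\le M_k$.
- Otherwise every $A_v$ with $v\in X^n$ is chosen at least twice. The factor then lies in $\bigcap_{|v|=n}A_v'\le M_n\le M_k$.

Hence $\gamma_s(D)\le M_k\le\ker\pi_w$.

**Step 3: the classes are bounded.** Fix a letter $x$. For $n\ge k_0$ put $C_n=\pi_{x^n}(C)$ and $D_n=\pi_{x^n}(D)$. By Step 2, $D_n$ is a nilpotent normal subgroup of $C_n$. Also $C_{n+1}\le C_n$, because $c|_{x^{n+1}}=(c|_x)|_{x^n}$ and $c|_x\in C$.

Suppose $n\ge k\ge k_0$ and $D_nA=D_kA$. Then
$$D_n\le C_k\cap D_kA=D_k\,(C_k\cap A).$$
The right side is a product of two nilpotent normal subgroups of $C_k$, so it is nilpotent by Fitting's theorem. As $\Omega/A$ is finite, $D_nA$ takes only finitely many values. Using the least $k$ for each value, we find an integer $t$ such that every $D_n$ has class at most $t$.

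By (3.2), $\pi_v(D)$ is conjugate to $D_n$ for every $v\in X^n$. Hence $\gamma_{t+1}(D)\le\bigcap_{n\ge k_0}M_n=1$. ∎

### 3.4. Two further restrictions for regular branch groups

Part 1 of the next proposition is known [BSZ, GŠ]. Its proof supplies the maps needed for part 2.

**Proposition 3.2.** *Let $R$ be the rigid kernel of a regular branch group $G$.*

1. *$R$ embeds in $F^{\mathbb N}$ for some finite group $F$.*
2. *$R$ is not isomorphic to $Q^{\mathbb N}$ for any non-abelian finite group $Q$.*

*Proof.* (1) The indices $i_n=|G:K_v|$ are now bounded. So there is $n_1$ with $K_{uv}=K_v$ whenever $|v|\ge n_1$. Apply §3.2 to $J=\operatorname{Rist}_G(n_1)$, which satisfies $X^n*J=\operatorname{Rist}_G(n+n_1)$. The group $F=\Omega$ is finite, and by (3.3) the intersection $\bigcap_nM_n$ is the branch kernel. So the $\pi_v$ induce homomorphisms $\pi_v\colon R\to F$, which together embed $R$ in $F^{X^*}$.

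(2) Suppose $R=Q^{\mathbb N}$ with $Q$ non-abelian. Let $Z$ be the centre of $R$, and let $\Delta$ be the subgroup of elements with finite conjugacy class in $R$. Then $\Delta/Z=\bigoplus_{\mathbb N}Q/Z(Q)$ is countable and locally finite.

The compact group $\widetilde G$ acts continuously on $R/Z$ and preserves $\Delta/Z$. Each orbit in $\Delta/Z$ is compact, countable and homogeneous, hence finite by Baire's theorem. So the normal closure in $\widetilde G$ of a finite subset of $\Delta$ lies in $\Delta$ and is finite modulo $Z$.

We construct pairwise commuting non-abelian subgroups $\Delta_1,\Delta_2,\dots$ of $\Delta$, each normal in $\widetilde G$ and finite modulo $Z$. Given $\Delta_1,\dots,\Delta_r$, their common centraliser in $R$ is normal in $\widetilde G$ and contains all but finitely many coordinate copies of $Q$. Let $\Delta_{r+1}$ be the normal closure of one such copy.

Choose $r$ larger than the number of subgroups of $F$. The subgroups $\bigcap_{|v|=n}\ker\pi_v$ of $R$ decrease and have trivial intersection. So for large $n$ and each $i\le r$, the group $\pi_v(\Delta_i)$ is non-abelian for some $v\in X^n$. By (3.2), it is then non-abelian for all $v\in X^n$. For a fixed such $v$, the subgroups $\pi_v(\Delta_1),\dots,\pi_v(\Delta_r)$ of $F$ commute pairwise and are non-abelian. They are therefore distinct, which contradicts the choice of $r$. ∎

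## 4. The construction

The notation of this section is independent of Section 3. The use of rooted and directed perfect groups, and the commutator trick in Lemma 4.4, come from Neumann [Neu] and Segal [Seg]. Describing a branch completion by finite data and tree labellings goes back to Bartholdi [Bar] and Garrido–Šunić [GŠ]. Here we realise prescribed data by a finitely generated group acting faithfully on a tree.

### 4.1. Data

A *datum* consists of finite groups $Q_0\le Q_1\le\cdots$, transitive permutation groups $H_n$ on non-empty finite sets $Y_n$, and subgroups $P_n\le Q_{n+1}^{Y_n}$. We identify $Q_n$ with a group of constant functions on $Y_n$ and require:

- **(D1)** $P_n$ is $H_n$-invariant and normalised by $Q_n$, and $P_n\cap Q_n=1$.
- **(D2)** Each coordinate projection maps $P_nQ_n$ onto $Q_{n+1}$.
- **(D3)** The groups $P_n\rtimes H_n$ are all quotients of one finitely generated perfect group.

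The datum is *stationary* if it does not depend on $n$. In that case (D2) is automatic, and (D3) says that $P\rtimes H$ is perfect.

Let $Z_n$ be the disjoint union of four copies of $Q_n$ and five further points $z_0,\dots,z_4$. Put
$$X_n=Y_n\times Z_n,\qquad \Sigma_n=H_n\times\operatorname{Alt}(Z_n)\le\operatorname{Sym}(X_n).$$
We regard $P_n$ as a group of functions on $X_n$ that do not depend on the $Z_n$-coordinate. Let $V_n$ be level $n$ of $T_0$, and define
$$N=\Bigl\{(q_v)\in\prod_{v\in T_0}Q_{|v|}\ :\ (q_{vx})_{x\in X_{|v|}}\in P_{|v|}\,q_v\ \text{ for all }v\Bigr\}.\tag{4.1}$$
By (D1), $N$ is a closed subgroup of the product.

**Theorem 4.1.** *For every datum there is a finitely generated just infinite branch group $G\le\operatorname{Aut}T_0$ with trivial branch kernel and with rigid kernel isomorphic to $N$. If the datum is stationary, $G$ can be chosen to be a model group.*

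### 4.2. Definition of the group

**Lemma 4.2.** *For $k\ge1$, the group $\operatorname{Alt}(4k+1)$ is a quotient of the free product of three copies of $\operatorname{Alt}(5)$.*

*Proof.* Put $I_j=\{4j,\dots,4j+4\}$ for $0\le j<k$. Let the first copy act on $I_0$, the second diagonally on the $I_j$ with $j$ even, and the third diagonally on those with $j$ odd.

Suppose the group they generate contains $\operatorname{Alt}\{0,\dots,4j\}$, where $1\le j<k$. The diagonal copy acting on $I_j$ preserves $\{0,\dots,4j-1\}$ and moves $4j$ to any $i\in I_j$. By conjugation, the group contains $\operatorname{Alt}(\{0,\dots,4j-1\}\cup\{i\})$ for each $i\in I_j$. So it contains every 3-cycle $(0\;1\;i)$ with $2\le i\le4j+4$, and these generate $\operatorname{Alt}\{0,\dots,4j+4\}$. The lemma follows by induction. ∎

Left multiplication on the four copies of $Q_n$ gives an injective homomorphism $\rho_n\colon Q_n\to\operatorname{Alt}(Z_n)\le\Sigma_n$. Fix $y\in Y_n$ and name two letters $\mathbf 0=(y,z_0)$ and $\mathbf 1=(y,z_1)$. Both are fixed by $\rho_n(Q_n)$. Put
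$$E_n=\{\sigma f:\sigma\in\Sigma_n,\ f\in P_n\}\le Q_{n+1}\wr\Sigma_n .$$
Then $E_n\cong(P_n\rtimes H_n)\times\operatorname{Alt}(Z_n)$ and $|Z_n|\equiv1\pmod 4$. By (D3) and Lemma 4.2, there are a finitely generated perfect group $B$ and epimorphisms $\beta_n\colon B\to E_n$. Fix any such choice.

Let $\Gamma_n$ be the free product of $Q_n$, $E_n$ and $B$. Define a homomorphism $\Gamma_n\to\Gamma_{n+1}\wr\Sigma_n$ on the free factors by
$$q\mapsto\rho_n(q)\,(q)_x,\qquad \sigma f\mapsto\sigma\,(f(x))_x,\qquad b\mapsto(b,\ \beta_{n+1}(b),\ 1,\dots,1).\tag{4.2}$$
On the right, $q$ and $f(x)$ lie in the free factor $Q_{n+1}$. The first two entries of the last tuple are at $\mathbf 0$ and $\mathbf 1$.

These recursions define sections of elements of $\Gamma_n$ and an action of $\Gamma_n$ on $T_n$. Let $G_n\le\operatorname{Aut}T_n$ be the image of $\Gamma_n$, and put $G=G_0$. This group is finitely generated.

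Let $\varphi_n\colon\Gamma_n\to Q_n$ be the retraction that kills $E_n$ and $B$. Let $K_n\trianglelefteq G_n$ be the image of $\ker\varphi_n$. It is generated by conjugates of perfect groups, so it is perfect.

### 4.3. Proof of Theorem 4.1

**Lemma 4.3.** *For every $w\in\Gamma_n$,*
$$\bigl(\varphi_{n+1}(w|_x)\bigr)_{x\in X_n}\in P_n\,\varphi_n(w).\tag{4.3}$$
*Moreover, $\varphi_n$ descends to an epimorphism $G_n\to Q_n$ with kernel $K_n$.*

*Proof.* By (4.2), statement (4.3) holds on each free factor. It passes to products because each coset $P_nq$ is $\Sigma_n$-invariant and $P_nq\,P_nq'=P_nqq'$.

For the second statement, suppose $\varphi_n(w)\ne1$. We must show that $w$ acts non-trivially. Since $P_n\cap Q_n=1$, the coset in (4.3) does not contain the identity. So $\varphi_{n+1}(w|_x)\ne1$ for some $x$. Repeating this, we find an infinite ray along which every section of $w$ has non-trivial image under the corresponding $\varphi_m$.

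Along any ray, the sections of an element of a free factor eventually lie in $Q_m\cup B$. Indeed, elements of $Q_n$ and $E_n$ have all their proper sections in the groups $Q_m$. The sections of an element of $B$ stay in $B$ while the ray reads $\mathbf 0$, and they lie in the groups $Q_m$ from two steps after it first does not.

By the product rule for sections, every sufficiently deep section $w'$ of $w$ along our ray lies in $\langle Q_m,B\rangle\le\Gamma_m$. On this subgroup the root permutation equals $\rho_m\circ\varphi_m$, since the two homomorphisms agree on $Q_m$ and on $B$. As $\rho_m$ is injective and $\varphi_m(w')\neq1$, the section $w'$ acts non-trivially. Hence so does $w$. ∎

From now on we compute in the groups $G_n$, keeping the names of the generators.

**Lemma 4.4.** *For each $x\in X_n$, the section map at $x$ sends $\operatorname{St}_{G_n}(1)$ onto $G_{n+1}$, and $x*K_{n+1}\le K_n$.*

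*Proof.* The element $\sigma=(z_1\,z_2\,z_3)\in\Sigma_n\le E_n$ fixes $\mathbf 0$ and moves $\mathbf 1$. So for $b,b'\in B$,
$$[b,\sigma b'\sigma^{-1}]=\mathbf 0*[b,b'].$$
Since $B$ is perfect, $\mathbf 0*B\le K_n$. Then $\mathbf 1*\beta_{n+1}(b)=(\mathbf 0*b)^{-1}b\in K_n$. Conjugating by the transitive group $\Sigma_n$, we see that $K_n$ contains $x*B$ and $x*E_{n+1}$ for all $x$.

The elements of $P_n$ fix the first level, and so do the elements $\rho_n(q)^{-1}q=(q)_x$ with $q\in Q_n$. By (D2), their sections at $x$ generate $Q_{n+1}$. This proves the first statement. The second follows from (2.1), because $K_n$ is normal in $G_n$ and $K_{n+1}$ is the normal closure of $B$ and $E_{n+1}$ in $G_{n+1}$. ∎

**Rigid stabilisers.** By Lemma 4.4, $V_n*K_n\le G$. In particular, $v*\Sigma_{|v|}\le G$ for every $v$, so $G$ is level-transitive.

Conversely, suppose $ux*g\in G$, where $u\in V_n$ and $x\in X_n$. Taking sections gives $x*g\in G_n$ and $g\in G_{n+1}$. Apply (4.3) to $x*g$. The function on the left is trivial away from $x$ and does not depend on the $Z_n$-coordinate. So it is trivial everywhere, and $g\in K_{n+1}$. Therefore
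$$\operatorname{Rist}_G(n)=V_n*K_n\qquad(n\ge1).\tag{4.4}$$
These subgroups are perfect. They have finite index, since $\operatorname{St}_G(n)\le V_n*G_n$ and $G_n/K_n$ is finite. So $G$ is branch, and by Lemma 2.1 every non-trivial normal subgroup contains some $\operatorname{Rist}_G(n)$. Thus $G$ is just infinite and has trivial branch kernel.

**The rigid kernel.** Let $N_n$ be the group of labellings $(q_v)_{|v|\le n}$ that satisfy the condition in (4.1) for $|v|<n$. Then $N=\varprojlim N_n$. By (4.3), there is a homomorphism
$$\theta_n\colon\operatorname{St}_G(n)\to N_n,\qquad g\mapsto\bigl(\varphi_{|v|}(g|_v)\bigr)_{|v|\le n}.$$
By Lemmas 4.3 and 4.4, its kernel is $V_n*K_n$.

We show by induction that $\theta_n$ is onto. This is clear for $n=0$. Given $\lambda\in N_{n+1}$, choose $g\in\operatorname{St}_G(n)$ such that $\theta_n(g)$ is the restriction of $\lambda$. After multiplying by an element of $V_n*\Sigma_n\le\ker\theta_n$, we may assume $g\in\operatorname{St}_G(n+1)$.

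The labelling $\lambda\,\theta_{n+1}(g)^{-1}\in N_{n+1}$ is trivial up to level $n$. So on the children of each $v\in V_n$ it is given by some $f_v\in P_n$. It therefore equals $\theta_{n+1}\bigl(\prod_{v\in V_n}v*f_v\bigr)$, and $\lambda$ lies in the image of $\theta_{n+1}$.

With (4.4), we obtain isomorphisms $\operatorname{St}_G(n)/\operatorname{Rist}_G(n)\cong N_n$ for $n\ge1$, compatible with the connecting maps. So the rigid kernel is $N$.

**The stationary case.** Drop the indices, and take $B=E$ and $\beta_n=\mathrm{id}$. Then $G_n=G$ and $K_n=K$ for all $n$. So $G$ is self-similar, and by Lemma 4.4 it is self-replicating and regular branch over $K$.

It remains to prove that $G$ is contracting. The groups $Q$, $E$ and $B$ act faithfully. For $e\in E$, write $b_e=(b_e,e,1,\dots,1)$ for the corresponding element of $B$. Each $q=\rho(q)(q)_x\in Q$ normalises $E$, by (D1). Since $\rho(q)$ fixes $\mathbf 0$ and $\mathbf 1$, the elements $qb_eq^{-1}$ and $b_{qeq^{-1}}$ satisfy the same recursion and are equal. Hence $EQ$ and $BQ$ are finite subgroups of $G$.

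Their union $\mathcal S$ generates $G$ and satisfies $Q\mathcal SQ=\mathcal S$. First-level sections of elements of $EQ$ lie in $Q$, and those of elements of $BQ$ lie in $\mathcal S$. A product of two elements of $\mathcal S$ either lies in $BQ$ or has a factor in $EQ$. In both cases its first-level sections lie in $\mathcal S$.

So an element of $\mathcal S$-length $\ell$ has first-level sections of length at most $\lceil\ell/2\rceil$. All its sufficiently deep sections therefore lie in $\mathcal S$. This proves Theorem 4.1. ∎

## 5. Proofs of Theorems B, C and D

### 5.1. Proof of Theorem C

(1) For a finite group $Q$, take the stationary datum in which $Y$ is a point and $P=1$. Then $N$ consists of the constant labellings, so $N\cong Q$.

Now let $M$ be a finite $\Phi$-module and put $Q=M\rtimes\Phi$. Choose $Y$ with $|Y|\ge5$ and $|Y|$ coprime to $|M|$. Put $H=\operatorname{Alt}(Y)$ and
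$$P=\Bigl\{f\in M^Y:\sum_{y}f(y)=0\Bigr\}.$$
This group is invariant under $H$ and $Q$. By coprimality it contains no non-zero constant, so (D1) holds.

The group $P$ is generated by the functions $m(\delta_x-\delta_y)$ with $m\in M$ and $x\ne y$, where $\delta_x$ is the indicator function of $x$. Choose $z\notin\{x,y\}$, and choose $h\in H$ with $hy=x$ and $hz=z$. Then $m(\delta_x-\delta_y)=hf-f$ for $f=m(\delta_y-\delta_z)$. So $P=[P,H]$, and $P\rtimes H$ is perfect.

In an element of $N$, all labels have the same image in $\Phi$. So $N=N^0\rtimes\Phi$, where $N^0$ consists of the $M$-valued labellings in $N$, and $\Phi$ is embedded as constant labellings. An element $(m_v)$ of $N^0$ is freely determined by its root label and the functions $(m_{vx}-m_v)_x\in P$. Since $P\cong M^{|Y|-1}$, we have isomorphisms of profinite $\Phi$-modules
$$N^0\cong M\times P^{X^*}\cong M^{\mathbb N}.$$
Theorem 4.1 now gives (1).

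(2) The conditions are necessary by Proposition 3.2(1). Conversely, by Prüfer's theorem and Pontryagin duality, a countably based abelian profinite group of finite exponent is a countable product of cyclic groups of bounded order. It therefore has the form $M^{\mathbb N}\times\Phi$ with $M$ and $\Phi$ finite abelian, and (1) applies.

(3) This follows from (2) and Proposition 3.2(2). ∎

### 5.2. Proof of Theorem B

We need a non-commutative substitute for the group of functions with sum zero. The proof below uses a counting argument of Chevalley–Warning type in the modular group algebra.

**Lemma 5.1.** *Let $M$ be a finite nilpotent group. There are a transitive permutation group $H$ on a finite set $Y$ and a subgroup $P\le M^Y$, invariant under $H$ and under $\operatorname{Aut}M$, such that:*

1. *there is an $\operatorname{Aut}M$-equivariant embedding $\iota\colon M\to P$;*
2. *$P\rtimes H$ is perfect;*
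3. *$P$ contains no non-trivial constant function.*

*Proof.* First let $M$ be a $p$-group. The augmentation ideal $I$ of $\mathbb F_p[M]$ is nilpotent. Choose $k\ge3$ such that $I^k=0$ and the exponent of $M$ divides $p^{k-1}$. Put
$$Y=\mathbb F_p^k\setminus\{0\},\qquad H=\operatorname{SL}_k(\mathbb F_p).$$
The group $H$ is perfect. It is transitive on $Y$ and on the non-zero linear forms on $\mathbb F_p^k$.

For $m\in M$ and a non-zero linear form $\lambda$, define $m_\lambda\in M^Y$ by
$$m_\lambda(y)=\begin{cases}m&\text{if }\lambda(y)=1,\\ 1&\text{otherwise.}\end{cases}$$
Let $P$ be generated by all the $m_\lambda$. It is invariant under $H$ and $\operatorname{Aut}M$. For any fixed $\lambda$, the map $\iota(m)=m_\lambda$ gives (1).

For (2), fix $m$. The $p^k-1$ elements $m_\lambda$ are conjugate under $H$, so they have a common image $\bar m$ in the abelianisation of $P\rtimes H$. At each $y\in Y$, exactly $p^{k-1}$ forms take the value $1$, so $\prod_\lambda m_\lambda=1$. Hence $\bar m^{p^k-1}=1$. As $\bar m$ has $p$-power order, $\bar m=1$. Since $H$ is perfect, (2) follows.

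For (3), write $f\in P$ as $f=(m_1)_{\lambda_1}\cdots(m_r)_{\lambda_r}$. In $\mathbb F_p[M]$, the value of $(m_i)_{\lambda_i}$ at $y$ is $1+(m_i-1)$ if $\lambda_i(y)=1$, and $1$ otherwise. Expanding the product and summing over $y$ gives
$$\sum_{y\in Y}f(y)=\sum_{S\subseteq\{1,\dots,r\}}n_S\prod_{i\in S}(m_i-1).$$
Here the products are taken in increasing order, and $n_S$ is the number of $y\in Y$ with $\lambda_i(y)=1$ for all $i\in S$.

- If $|S|\ge k$, the product lies in $I^k=0$.
- If $1\le|S|<k$, the solution set in $\mathbb F_p^k$ is empty or is an affine subspace of positive dimension not containing $0$. So $p$ divides $n_S$.
- The empty set contributes $p^k-1=-1$.

Thus $\sum_yf(y)=-1$ for every $f\in P$. If $f$ is constant with value $m$, this sum is $-m$, so $m=1$.

A general $M$ is the direct product of its Sylow subgroups $M_p$, which are characteristic. Take $Y=\prod_pY_p$, $H=\prod_pH_p$ and $P=\prod_pP_p$, where a function in $P_p$ depends only on the coordinate in $Y_p$. All the required properties pass to this product. ∎

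*Proof of Theorem B.* The implication (2)⇒(1) is trivial. The implication (1)⇒(3) follows from Theorem A and Proposition 3.2(1).

Assume (3). The closure of a nilpotent subgroup is nilpotent, so $\Lambda$ has an open nilpotent normal subgroup $\Lambda_0$. Put $\Phi=\Lambda/\Lambda_0$. Each coordinate projection of $\Lambda_0\le F^{\mathbb N}$ is a nilpotent subgroup of $F$. So $\Lambda_0$ embeds in $M_0^{\mathbb N}$, where $M_0$ is the direct product of all nilpotent subgroups of $F$.

The Kaloujnine–Krasner embedding $\Lambda\to\Lambda_0^\Phi\rtimes\Phi$ is continuous, because $\Lambda_0$ is open. Hence $\Lambda$ embeds in $M^{\mathbb N}\rtimes\Phi$, where $M=M_0^\Phi$ is finite nilpotent and $\Phi$ acts diagonally on $M^{\mathbb N}$.

Put $Q=M\rtimes\Phi$, and take $Y,H,P,\iota$ from Lemma 5.1. Since $Q$ acts on $M$ by automorphisms, it normalises $P$. So we have a stationary datum. By Theorem 4.1, it suffices to embed $M^{\mathbb N}\rtimes\Phi$ in the corresponding group $N$.

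The vertices $v_i=\mathbf 0^i\mathbf 1$, for $i\in\mathbb N$, are pairwise incomparable. Given $(m_i)\in M^{\mathbb N}$, label each vertex $v_ixu$, with $x\in X$ and $u\in X^*$, by $\iota(m_i)(x)$. Label all other vertices by $1$.

This labelling lies in $N$. Indeed, $v_i$ has label $1$ and the labels of its children form the element $\iota(m_i)$ of $P$. Every other vertex has the same label as each of its children.

We obtain an embedding of $M^{\mathbb N}$ in the group of $M$-valued labellings in $N$. By the equivariance of $\iota$, conjugation by the constant labellings with values in $\Phi$ induces the diagonal action on $M^{\mathbb N}$. So $M^{\mathbb N}\rtimes\Phi$ embeds in $N$. ∎

### 5.3. Proof of Theorem D

Let $S_0,S_1,\dots$ be finite quotients of one finitely generated perfect group. Let each $Y_n$ be a point, and put
$$Q_n=S_0\times\dots\times S_{n-1},\qquad P_n=S_n\le Q_{n+1}.$$
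Conditions (D1)–(D3) hold. A labelling lies in $N$ exactly when, for each $v$, there is $s_v\in S_{|v|}$ with $q_{vx}=(q_v,s_v)$ for all $x$. Since $Q_0=1$, the map $(q_v)\mapsto(s_v)$ is an isomorphism
$$N\cong\prod_{n\ge0}S_n^{V_n}.$$

Taking $S_n=S$ for all $n$ gives $N\cong S^{\mathbb N}$.

By Lemma 4.2 we may instead take $S_n=\operatorname{Alt}(4n+5)$. Each finite group embeds in all but finitely many of these groups. Every countably based profinite group embeds in a countable product of finite groups, and hence in $N$. Theorem 4.1 completes the proof. ∎

## 6. A question of Garrido and Šunić

Let $G$ be a regular branch group with maximal branching subgroup $K$. Put $\operatorname{Triv}_G(n)=\operatorname{St}_G(n)\cap(X^{n-1}*K)$. Garrido and Šunić compute the rigid kernel as the limit of the inverse system $\operatorname{St}_G(n)/\operatorname{Triv}_G(n)$, $n\ge1$. At the end of [GŠ, §2] they ask for examples in which the rigid kernel is non-trivial and this system is not surjective.

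**Proposition 6.1.** *Every finite group $Q$ is the rigid kernel of a finitely generated regular branch group for which this inverse system is not surjective.*

*Proof.* Take the stationary datum in which $Y$ is a point and $P=1$, so that $X=Z$ and $E=\operatorname{Alt}(X)$. This time let $B=E\times E$, and let $\beta_n$ alternate between the two projections.

The image of $B$ in $G_n$ consists of the automorphisms whose sections at the vertices $\mathbf 0^k\mathbf 1$ form a 2-periodic sequence in $E$, and which act trivially outside the subtrees at these vertices. This image does not depend on $n$. So $G_n=G$ and $K_n=K$ for all $n$. By §4.3, $G$ is regular branch over $K$ and has rigid kernel $Q$.

Let $t$ be the transposition $(z_3\,z_4)$, and define $t_0=t\,(t_1)_x$ and $t_1=(t_0)_x$. Each of these applies $t$ to every second letter of a word. They generate a Klein four-group that centralises $Q$ and normalises both $E$ and the image of $B$. It therefore normalises $G$ and $K$. So $G^+=G\langle t_0,t_1\rangle$ is finitely generated and regular branch over $K$.

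Every section of an element of $G$ has even root permutation. So an element of $G^+\setminus G$ has sections with odd root permutation at all vertices of even level, or at all vertices of odd level. Such an element neither fixes the second level nor has the form $v*g$ with $|v|\ge1$.

Hence $G^+$ and $G$ have the same level stabilisers for $n\ge2$ and the same rigid stabilisers for $n\ge1$. So $G^+$ has rigid kernel $Q$, and by (4.4) its maximal branching subgroup is $K$. Finally, $t_1\in\operatorname{St}_{G^+}(1)\setminus G$, whereas $\operatorname{St}_{G^+}(2)K\le G$. So the connecting map from level $2$ to level $1$ is not surjective. ∎
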